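\documentclass[11pt, a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{indentfirst}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{result}{Theorem}
\renewcommand{\theresult}{\Alph{result}}
\newtheorem{corollaryresult}[result]{Corollary}

\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\ce}[2]{\operatorname{C}_{#1}(#2)}
\newcommand{\no}[2]{\operatorname{N}_{#1}(#2)}
\newcommand{\irr}{\operatorname{Irr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\epsilon}{\varepsilon}

\title{Hall normalizers and the character table of a solvable group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
We prove that the character table of a group of odd order determines the order of the normalizer of every Hall subgroup, and hence all the Sylow numbers. For an arbitrary solvable group, it determines the $q$-part of these orders for every prime $q>10^5$, and the whole order when the Hall subgroup has no prime divisor below $59$.
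\end{abstract}

\section{Introduction}

The character table of a solvable group $G$ tells which primes divide the order of the normalizer of a Sylow $p$-subgroup $P$. This is due to Isaacs and Navarro \cite{IN}. Later, Grittini and Pellegrini \cite{GP} related these primes to the characters of $p'$-degree with small cyclotomic field of values. Behind both results lies a question of Navarro: does the table determine the \emph{number} $\abs{\no{G}{P}}$? See \cite[Section~8]{Moreto} for a recent discussion.

The answer is positive for supersolvable groups \cite{Koster}. Navarro and Rizo \cite{NR} proved that it is positive for $p$-solvable groups if $P$ is abelian or of exponent $p$, and also if the $p$-power map is given together with the table. They use a Brauer--Wielandt formula, which computes the fixed points of $P$ from those of its elements and of their $p$-th powers.

Without the power map, the fixed points of single elements are not enough. Over a field of odd order, let $D_8$ act on the sum of its faithful irreducible module and of the line with kernel $C_4$. Let $Q_8$ act on the sum of its faithful irreducible module and of a trivial line. In both cases every non-identity element fixes exactly a line, but only $Q_8$ has a non-zero fixed vector.

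In this paper we use neither power maps nor hypotheses on the structure of $P$, and we treat all Hall subgroups at once. Groups are finite throughout. We say that the table of $G$ \emph{determines} an invariant if this has the same value for every group with the same character table as $G$. Our first theorem answers the question completely for groups of odd order.

\begin{result}\label{A}
Let $G$ be a group of odd order and let $H$ be a Hall $\pi$-subgroup of $G$, for any set of primes $\pi$. Then the character table of $G$ determines $\abs{\no{G}{H}}$. In particular, it determines the number of Sylow $p$-subgroups of $G$ for every prime $p$.
\end{result}

For solvable groups of even order, the table determines the exact power of each prime dividing $\abs{\no{G}{H}}$, except possibly for a fixed finite set of primes.

\begin{result}\label{B}
Let $G$ be a solvable group, let $H$ be a Hall $\pi$-subgroup of $G$ and let $q$ be a prime. Suppose that $q>10^5$, or that every prime in $\pi$ is at least $59$. Then the character table of $G$ determines $\abs{\no{G}{H}}_q$.
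\end{result}

The first alternative puts no condition on $\pi$, so it applies to Sylow $2$- and $3$-subgroups.

\begin{corollaryresult}
For all but finitely many pairs of primes $(p,q)$, the character table of every solvable group determines the $q$-part of its number of Sylow $p$-subgroups.
\end{corollaryresult}

If $H$ acts coprimely on $N$, then $\no{NH}{H}=H\times\ce{N}{H}$. We therefore obtain the following, for operator groups which need not have prime power order.

\begin{corollaryresult}
Let $H$ act coprimely on $N$, and suppose that $G=N\rtimes H$ is solvable. Then the character table of $G$ determines $\abs{\ce{N}{H}}_q$ for every prime $q>10^5$. If $\abs{G}$ is odd, it determines $\abs{\ce{N}{H}}$.
\end{corollaryresult}

The proofs do not compute $\abs{\no{G}{H}}$ from a formula. They compare two groups with the same table, one chief factor at a time. The main new tool is Theorem~\ref{schur}, which holds for all finite groups. It recovers from the table the Schur ring of $\ce{G}{y}$ on the $y$-invariant characters of an elementary abelian normal $q$-subgroup, for every $q'$-element $y$. With it we reduce the problem to primitive linear groups. Such a group is either determined by its Schur ring, or so small that a suitable element lies in very few Hall subgroups.

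We do not settle Navarro's question for all solvable groups. The hypotheses of Theorems~\ref{A} and~\ref{B} are used only in Proposition~\ref{primitive} and in dealing with the exceptional transitive linear groups. We know of no example in which they are necessary.

\section{Schur rings in the character table}

In this section we collect what the table says about a chief factor. From now on $G$ and $\tilde G$ have the same character table, and a tilde denotes the object of $\tilde G$ corresponding to an object of $G$. We identify the class functions of the two groups.

Recall that the table determines the centralizer orders, the lattice of normal subgroups with their orders, the tables of the quotients, and hence solvability. It also determines the primes dividing the order of each element \cite[Theorem~8.21]{Isaacs}. If $G$ is solvable, then $G$ and $\tilde G$ have the same irreducible $q$-Brauer characters. Indeed, by the Fong--Swan theorem, these are the restrictions of irreducible characters to the $q$-regular classes which are not sums of several such restrictions.

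We start with some standard formulas. For Sylow subgroups, the last assertion below is in \cite{Navarro}.

\begin{lemma}\label{hall}
Let $G$ be solvable, let $H$ be a Hall $\pi$-subgroup and let $y\in H$. As $W$ runs over the $\pi'$-factors of a chief series of $G$, we have
$$\abs{\no{G}{H}:H}=\prod_W\abs{\ce{W}{H}},\qquad {1_H}^G(y)=\prod_W\abs{\ce{W}{y}}.$$
The element $y$ lies in exactly $\prod_W\abs{\ce{W}{y}:\ce{W}{H}}$ Hall $\pi$-subgroups. Moreover, the table of $G$ determines ${1_H}^G$.
\end{lemma}

\begin{proof}
We use induction, factoring out a minimal normal subgroup $N$. If $N$ is a $\pi$-group, nothing changes. Otherwise $\no{G}{H}$ covers $\no{G/N}{HN/N}$ and meets $N$ in $\ce{N}{H}$, while ${1_H}^{NH}(x)=\abs{\ce{N}{x}}$ for $\pi$-elements $x\in NH$. This proves the two formulas, and their quotient is the number of conjugates of $H$ containing $y$. Finally, if $W=N_1/N_2$, then $\abs{\ce{W}{y}}=\abs{\ce{G/N_2}{yN_2}}/\abs{\ce{G/N_1}{yN_1}}$.
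\end{proof}

Let $K$ and $\tilde K$ act linearly on finite $\F_q$-spaces $U$ and $\tilde U$. Given a bijection $\mathcal O\mapsto\tilde{\mathcal O}$ between their orbits, we say that two vectors \emph{correspond} if their orbits do. The bijection is an \emph{algebraic isomorphism} if
$$\abs{\{a\in\mathcal A\mid c-a\in\mathcal B\}}=\bigl|\{a\in\tilde{\mathcal A}\mid \tilde c-a\in\tilde{\mathcal B}\}\bigr|$$
for all orbits $\mathcal A,\mathcal B$ and all corresponding vectors $c,\tilde c$. Equivalently, it is a linear bijection between the spaces of invariant complex functions (the \emph{Schur rings}) preserving both the pointwise product and the convolution $*$. It preserves the zero orbit, negation and the lengths of the orbits.

\begin{theorem}\label{schur}
Let $V$ be an elementary abelian normal $q$-subgroup of a finite group $G$ and let $M=\irr(V)$, written additively. For every $q'$-element $y$, there is an algebraic isomorphism between the action of $\ce{G}{y}$ on $\ce{M}{y}$ and the action of $\ce{\tilde G}{\tilde y}$ on $\ce{\tilde M}{\tilde y}$. Vectors which correspond under it also correspond under the isomorphism for $y=1$.
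\end{theorem}

\begin{proof}
Let $\mathcal F$ be the space of class functions vanishing outside the preimage of the class of $yV$, and let $\chi\mapsto\chi_y$ be the orthogonal projection onto $\mathcal F$. The classes in this preimage are those of the elements $yv$, with $v\in\ce{V}{y}$ taken up to $\ce{G}{y}$-conjugacy. Restriction identifies $\ce{M}{y}$ with $\irr(\ce{V}{y})$. Hence $\mathcal F$ has an orthogonal basis indexed by the orbits $\Gamma$ of $\ce{G}{y}$ on $\ce{M}{y}$, given by
$$f_\Gamma(yv)=\sum_{\mu\in\Gamma}\mu(v).$$
These functions multiply with the structure constants of the Schur ring, so we must show that the table determines them.

Let $\mu\in M$, let $T$ be its inertia group and let $\xi\in\irr(T\mid\mu)$. The orbits $\Gamma$ contained in $\mu^G$ are in bijection with the $T$-classes in $y^G\cap T$. If $y_\Gamma$ represents the class of $\Gamma$, the induction formula gives
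\begin{equation}\label{induced}
(\xi^G)_y=\sum_{\Gamma\subseteq\mu^G}\xi(y_\Gamma)f_\Gamma .
\end{equation}

Let $R$ be the ring of integers of the cyclotomic field $\mathbb Q_{\abs G}$, let $m=\abs{G}_{q'}$, and let $\Lambda$ be the $R[1/m]$-span of the $\chi_y$, for $\chi\in\irr(G)$. Let $\theta$ be the indicator function of the elements of $T$ whose $q'$-part is $T$-conjugate to $y_\Gamma$. It is constant on the cosets of $V$ and, by Brauer's characterization of characters, it is an $R[1/m]$-combination of characters. So $\theta\xi$ is an $R[1/m]$-combination of members of $\irr(T\mid\mu)$, and $((\theta\xi)^G)_y=\xi(y_\Gamma)f_\Gamma$. It follows that $\Lambda$ is the direct sum of its intersections with the lines $\mathbb Cf_\Gamma$. These are non-zero, since $\Lambda$ spans $\mathcal F$.

By Fourier inversion on $\ce{V}{y}$, a function $\sum a_\Gamma f_\Gamma$ takes values in $R[1/q]$ if and only if all the $a_\Gamma$ lie in $R[1/q]$. Thus the elements of $\Lambda$ with values in $R[1/q]$ form a lattice
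$$\Lambda_0=\bigoplus_\Gamma I_\Gamma f_\Gamma,$$
where the $I_\Gamma$ are non-zero ideals of $R$. This lattice is defined in terms of the table alone.

We now use the classical argument for the uniqueness of orthogonal decompositions \cite{Kneser}. Call a non-zero element of $\Lambda_0$ \emph{indecomposable} if it is not the sum of two non-zero orthogonal elements of $\Lambda_0$. Such an element lies on one of the lines $\mathbb Cf_\Gamma$. Conversely, let $\tau(f)$ be the trace of $[f,f]$ down to $\mathbb Q$, and choose $0\ne f\in I_\Gamma f_\Gamma$ with $\tau(f)$ minimal. If $f=f'+f''$ is an orthogonal sum in $\Lambda_0$, then $\tau(f)=\tau(f')+\tau(f'')$. One summand has a non-zero component in $I_\Gamma f_\Gamma$, so the other one is zero by minimality. Hence $f$ is indecomposable, and the table determines the lines $\mathbb Cf_\Gamma$.

On its line, $f_\Gamma$ is the only non-zero function with $f(y)=\abs{\ce{G/V}{yV}}[f,f]$. So the table determines the $f_\Gamma$. Finally, by \eqref{induced}, $\Gamma$ is contained in the $G$-orbit lying under any $\chi$ for which $f_\Gamma$ occurs in $\chi_y$. This proves the last assertion.
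\end{proof}

\section{Linear groups determined by their Schur ring}

In this section we show that a linear group which is small compared with its module can be recovered from its Schur ring. We call $K\le\GL(U)$ \emph{rigid} if
$$300\abs{K}^3\abs{\ce{U}{g}}\le\abs{U}\qquad\text{for all }1\ne g\in K.$$
Subgroups of rigid groups are rigid. Separability criteria of a similar shape are known for coherent configurations; see \cite[Theorem~4.1]{Ponomarenko}. We give a direct proof of what we need, using the linearity test of Blum, Luby and Rubinfeld.

\begin{lemma}[\cite{BLR}]\label{blr}
Let $f$ be a map between finite abelian groups such that $f(a+b)=f(a)+f(b)$ fails for a proportion $\delta<1/6$ of the pairs $(a,b)$. Then $f$ differs from a homomorphism on a proportion at most $2\delta$ of its domain.
\end{lemma}

\begin{proposition}\label{rigid}
Suppose that there is an algebraic isomorphism between the actions of $K\le\GL(U)$ and $\tilde K\le\GL(\tilde U)$. If $K$ is rigid, then some linear bijection $U\to\tilde U$ carries $K$ onto $\tilde K$.
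\end{proposition}

\begin{proof}
Put $\epsilon=1/300$ and $\beta=\epsilon/\abs{K}^3$. We write $\sim$ for conjugacy under $K$ and $\approx$ for correspondence. Probabilities refer to the uniform distribution.

Say that $u$ is \emph{located by} $z$ if it is the only vector $x$ with $x\sim u$ and $x-z\sim u-z$. Call a triple $(z,u,v)$ \emph{good} if $u$ and $v$ are located by $z$, and if the equation
\begin{equation}\label{coincidence}
v^g-u=\bigl((v-z)^h-(u-z)\bigr)^l
\end{equation}
holds only for $g=h=l=1$. For fixed $(g,h,l)\ne(1,1,1)$, the difference of the two sides is a linear map of $(z,u,v)$. Its image contains the images of $l-1$, $(h-1)l$ and $g-hl$, so it has at least $1/\beta$ elements. Thus \eqref{coincidence} holds with probability at most $\beta$. The same argument, applied to $u^g-z=(u-z)^h$, shows that $u$ fails to be located by $z$ with probability at most $\epsilon$. So we can fix $z$ for which $(z,u,v)$ is good with probability at least $1-3\epsilon$. We then call the pair $(u,v)$ good.

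Choose $\tilde z\approx z$. If $u$ is located by $z$, there is a unique $\Theta u\in\tilde U$ with $\Theta u\approx u$ and $\Theta u-\tilde z\approx u-z$. Extend $\Theta$ arbitrarily to $U$. We claim that
\begin{equation}\label{difference}
\Theta v-\Theta u\approx v-u\qquad\text{for good pairs }(u,v).
\end{equation}
Let $d\approx\Theta v-\Theta u$. Transferring the triangle $0,\Theta u,\Theta v$ to $U$, we find $g\in K$ with $d\sim v^g-u$. Transferring the triangle $\tilde z,\Theta u,\Theta v$, we find $h\in K$ with $d\sim(v-z)^h-(u-z)$. Goodness forces $g=1$, as claimed.

Now take $u,v,w$ at random and put $x=u-v+w$. With probability at least $1-16\epsilon$, the pairs $(v,u)$, $(v,w)$, $(u,w)$, $(u,x)$, $(w,x)$ are good and $w-v$ is located by $w-u$. In this case both $\Theta x-\Theta u$ and $\Theta w-\Theta v$ correspond to $w-v$. After subtracting $\Theta w-\Theta u$, which corresponds to $w-u$, both correspond to $u-v$. Hence they are equal, that is, $\Theta(u-v+w)=\Theta u-\Theta v+\Theta w$.

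Fixing a suitable $v$ and applying Lemma~\ref{blr}, we find a linear map $\Theta_0$ such that $\Theta-\Theta_0$ is constant on a proportion at least $1-32\epsilon$ of $U$. Since $\Theta$ is injective on the vectors located by $z$, the image of $\Theta_0$ has at least $(1-35\epsilon)\abs U$ elements, and so $\Theta_0$ is bijective. We use it to identify $U$ with $\tilde U$. By \eqref{difference}, a proportion at least $1-67\epsilon$ of the vectors correspond to themselves.

Let $\tilde g\in\tilde K$. If both $t$ and $t^{\tilde g}$ correspond to themselves, then $t^{\tilde g}\sim t$. So the subspaces $B_g=\ker(\tilde g-g)$, for $g\in K$, cover a proportion at least $1-134\epsilon$ of $U$. Suppose that $\tilde g\notin K$. The largest $B_g$ then has density between $1/(2\abs K)$ and $1/2$. For $h\ne g$ we have $B_g\cap B_h\le\ce{U}{gh^{-1}}$, so $B_h$ has density at most $2\abs K\beta$. The union thus has density at most $1/2+2\epsilon<1-134\epsilon$, a contradiction. Therefore $\tilde K\le K$. Since $K$ has a regular orbit and orbit lengths are preserved, $\tilde K=K$.
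\end{proof}

\section{Imprimitive modules}\label{imprimitive}

In this section $G$ is solvable, $V$ is a minimal normal $q$-subgroup, $M=\irr(V)$, and $H$, $\tilde H$ are Hall $\pi$-subgroups, with $q\notin\pi$. Correspondence between $M$ and $\tilde M$ refers to Theorem~\ref{schur} for $y=1$.

Let $M=\bigoplus_{i\in\Omega}U_i$ be a system of imprimitivity, with $n=\abs\Omega\ge1$ and $N=\abs{U_i}$. The \emph{weight} of a vector is the size of its support in $\Omega$, and $D$ is the set of vectors of weight one. We write $K$ for the group induced on a block $U=U_i$ by its stabilizer $G_i$. Choosing a point $i$ in each $H$-orbit on $\Omega$, we have
\begin{equation}\label{mackey}
\dim\ce{M}{H}=\sum_i\dim\ce{U_i}{H_i}.
\end{equation}

Our first lemma is a linear analogue of Egawa's characterization of the Hamming graphs \cite{Egawa}.

\begin{lemma}\label{hamming}
The set $\tilde D$ is the set of vectors of weight one of a system of imprimitivity of $\tilde M$, with $n$ blocks of order $N$. Corresponding vectors have the same weight.
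\end{lemma}

\begin{proof}
Consider the ordered representations of a vector as a sum of two elements of $\tilde D$. As in $M$, an element of $\tilde D$ has $N-2$ of them, and a non-zero vector outside $\tilde D$ has none or two. Also $\tilde D=-\tilde D$. If $q$ is odd and $a\in\tilde D$, then $2a$ has an odd number of representations, so $2a\in\tilde D$.

Call two vectors \emph{adjacent} if their difference lies in $\tilde D$. For $u\in\tilde D$, let $E(u)$ consist of $0$, $u$ and their common neighbours, so that $\abs{E(u)}=N$. Suppose that two distinct common neighbours $a,b$ are not adjacent. Then $a\ne-b$, so the representations of $a-b$ are exactly $(a,-b)$ and $(-b,a)$. Since $a-b=(a-u)+(u-b)$, we get $u=a+b$. If $q=2$, this says that $a$ and $b$ are adjacent, a contradiction. If $q$ is odd, then $2a$ and $u$ are common neighbours of $0$ and $a$ with difference $a-b$. By the same argument $a=2a+u$, so $u=-a$. By symmetry $u=-b$, again a contradiction.

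So any two elements of $E(u)$ are adjacent, and $E(a)=E(u)$ for $0\ne a\in E(u)$. If $a\ne b$ are non-zero elements of $E(u)$, then $a-b$ is adjacent to $0$ and to $a$, and hence lies in $E(u)$. Also $-a\in E(u)$. Thus the sets $E(u)$ are $n$ subspaces of order $N$, permuted by $\tilde G$. They span the irreducible module $\tilde M$, of order $N^n$, so their sum is direct. Finally, the weight of a vector is the least number of elements of $D$, or of $\tilde D$, of which it is the sum.
\end{proof}

We fix this system in $\tilde M$. By Theorem~\ref{schur}, the permutation characters on $D$ and $\tilde D$ agree on the $q$-regular classes. This is enough when the blocks are semilinear.

\begin{lemma}\label{semilinear}
If $K\le\Gamma\mathrm L(1,N)$, then $\dim\ce{\tilde M}{\tilde H}\ge\dim\ce{M}{H}$.
\end{lemma}

\begin{proof}
Identify $U$ with $\F_N$. For $1\le k<N$, let $U^{(k)}$ be the $G_i$-module $\F_N$ on which an element acting on $U$ as $x\mapsto ax^\sigma$ acts as $x\mapsto a^kx^\sigma$. Let $M^{(k)}$ be the induced $\F_qG$-module. By Vandermonde, the equivariant map $x\mapsto(x^k)_k$ extends to an embedding of the permutation module $\F_q[U\setminus\{0\}]$ in $\bigoplus_kU^{(k)}$. So $\F_q[D]$ embeds in $\bigoplus_kM^{(k)}$.

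The module $\tilde M$ is a quotient of $\F_q[\tilde D]$. Its Brauer character $\psi$ is the sum of the distinct Frobenius conjugates of an irreducible Brauer character $\varphi$. Hence $\varphi$ is a constituent of some $M^{(k)}$, and so are its conjugates, because $M^{(k)}$ is defined over $\F_q$. Since $\dim M^{(k)}=\dim\tilde M$, the Brauer character of $M^{(k)}$ is $\psi$. As ${1_H}^G={1_{\tilde H}}^{\tilde G}$, we obtain $\dim\ce{\tilde M}{\tilde H}=\dim\ce{M^{(k)}}{H}$.

If a subgroup of $G_i$ fixes some $x\ne0$ in $U$, its fixed spaces in $U$ and in $U^{(k)}$ are $x\F$ and $x^k\F$, for one and the same subfield $\F$. The result now follows from \eqref{mackey}, applied to $M$ and to $M^{(k)}$.
\end{proof}

For the rest of the section, we assume that $K$ is \emph{not transitive} on $U\setminus\{0\}$. Equivalently, $D$ and $\tilde D$ contain at least two orbits each.

Two vectors of the same weight which differ by an element of $D$ have the same support. Moreover, any two vectors with the same support are joined by a chain of such steps. So the algebraic isomorphism induces a bijection between the orbits of $G$ and of $\tilde G$ on supports, that is, on the subsets of $\Omega$ and of $\tilde\Omega$. Counting vectors, we see that it preserves the lengths of the orbits. We again speak of \emph{corresponding} subsets.

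\begin{lemma}\label{orbits}
The $H$-orbits on $\Omega$ can be matched with the $\tilde H$-orbits on $\tilde\Omega$ so that matched orbits correspond.
\end{lemma}

\begin{proof}
Choose distinct orbits $D_1,D_2\subseteq D$. The number of coordinates of $x$ lying in $D_k$ is the number of $u\in D_k$ such that $x-u$ has smaller weight than $x$. It is therefore the same for corresponding vectors. To a pair $(A,B)$ of disjoint subsets of $\Omega$, attach the vectors with coordinates in $D_1$ on $A$, in $D_2$ on $B$, and zero elsewhere. Using chains of steps which preserve the numbers of coordinates in $D_1$ and in $D_2$, we obtain a length-preserving bijection between the orbits on such pairs. If $(A,B)$ corresponds to $(\tilde A,\tilde B)$, then $A\cup B$ corresponds to $\tilde A\cup\tilde B$. Deleting coordinates one at a time, we see that $A$ corresponds to $\tilde A$, and $B$ to $\tilde B$.

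We prove the lemma for any corresponding subsets $\Sigma$, $\tilde\Sigma$ invariant under $H$, $\tilde H$, by induction on $\abs\Sigma$. If both are orbits, there is nothing to prove. Otherwise, by symmetry, we may write $\Sigma$ as the disjoint union of non-empty $H$-invariant sets $A$ and $B$. Choose a corresponding pair with $\tilde A\cup\tilde B=\tilde\Sigma$. Its stabilizer has $\pi'$-index, so after conjugating in $\tilde G_{\tilde\Sigma}$ we may assume that it contains $\tilde H$. Now apply induction to $A$ and to $B$.
\end{proof}

Fix matched orbits $\Delta$, $\tilde\Delta$ and a point $i\in\Delta$, and put $U=U_i$ and $s=\abs\Delta$. Let $L\le K$ be the group induced on $U$ by $G_\Delta\cap G_i$. Since $H$ is transitive on $\Delta$, the image $J$ of $H_i$ is a Hall $\pi$-subgroup of $L$. Define $\tilde L$ and $\tilde J$ likewise.

Let $Y$ be the set of vectors whose support is conjugate to $\Delta$. If $x\in Y$ has support $\Delta'$ and $j\in\Delta'$, some element of $G$ carries $(\Delta',j)$ to $(\Delta,i)$. So the coordinate $x_j$ determines an $L$-orbit on $U$, which we call its \emph{type}. For an $L$-invariant function $\kappa$ on $U$ with $\kappa(0)=0$, define $\Phi_\kappa(x)$ to be the sum of the values of $\kappa$ at the types of the coordinates of $x$ if $x\in Y$, and zero otherwise.

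\begin{lemma}\label{inherit}
There is an algebraic isomorphism $\kappa\mapsto\tilde\kappa$ between the actions of $L$ on $U$ and of $\tilde L$ on $\tilde U$, such that $\Phi_\kappa$ corresponds to $\Phi_{\tilde\kappa}$ whenever $\kappa(0)=0$.
\end{lemma}

\begin{proof}
On $U$, let $\delta$ be the indicator function of $0$ and let $\nu=\one-\delta$. Let $\mathcal N$ be the space of $L$-invariant functions which vanish at $0$ and have sum zero. The Schur ring of $L$ is $\langle\delta,\nu\rangle\oplus\mathcal N$.

Join two vectors of $Y$ if their difference lies in $D$. Each component of this graph is a Hamming graph, with $s$ coordinates and $N-1$ letters. Its eigenfunctions for the eigenvalue $s(N-2)-(N-1)$ are the sums of mean-zero functions of single coordinates. So the $G$-invariant eigenfunctions on $Y$ for this eigenvalue are precisely the $\Phi_\kappa$ with $\kappa\in\mathcal N$. This defines a linear bijection $\mathcal N\to\tilde{\mathcal N}$ with the required property. We extend it by $\delta\mapsto\tilde\delta$ and $\nu\mapsto\tilde\nu$, noting that $\Phi_\nu$ is $s$ times the indicator function of $Y$.

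For $k\in\{2,3\}$ and $\kappa_1,\dots,\kappa_k\in\mathcal N$, we have
$$\sum_{x\in M}\Phi_{\kappa_1}(x)\cdots\Phi_{\kappa_k}(x)=\frac{s\abs Y}{N-1}\sum_{u\in U}\kappa_1(u)\cdots\kappa_k(u),$$
because every cross term contains a lone factor of mean zero. The left side is preserved, hence so is the sum on the right. It follows that our bijection preserves the pointwise product.

We turn to the convolution. On the functions on a block, let $P$ be multiplication by $\delta$ and let $Q$ be convolution with $\one/N$. Choose $t\in\mathbb C$ with $t^2+Nt+N=0$, and put $T=(1+tP)(1+tQ)$. As $t\ne0,-1$, the operator $T$ is invertible, and it fixes $\mathcal N$ pointwise. A direct computation shows that $T\delta=(t/N)\one$ and that $T\nu$ is a non-zero multiple of $N\delta-\one$. The operator $T^{\otimes n}$ on the functions on $M$ is a convolution followed by a multiplication, each by a function of the weight. So it commutes with the algebraic isomorphism.

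Put $\Psi_\kappa=T^{\otimes n}\Phi_\kappa$. This is a sum of tensor products, one for each conjugate $(\Delta',j)$ of $(\Delta,i)$. The factors are a copy of $\kappa$ in position $j$, then $T\nu$ in the other positions of $\Delta'$, and $T\delta$ outside $\Delta'$. Under convolution, $T\delta$ annihilates $T\nu$ and $\mathcal N$, while $T\nu$ acts on $\mathcal N$ as a scalar. Since the functions in $\mathcal N$ vanish at $0$, only the terms in which all the pairs $(\Delta',j)$ coincide contribute to $(\Psi_{\kappa_1}*\dots*\Psi_{\kappa_k})(0)$. Therefore, for $k\in\{2,3\}$,
$$(\Psi_{\kappa_1}*\dots*\Psi_{\kappa_k})(0)=c_k\,(\kappa_1*\dots*\kappa_k)(0),$$
where $c_k\ne0$ depends only on $t$, $N$, $n$, $s$ and $\abs Y$. So these forms on $\mathcal N$ are preserved. As $\delta$ is the identity for $*$ and $\one*\mathcal N=0$, they are preserved on the whole Schur ring. The bilinear one is non-degenerate, so our bijection preserves the convolution.
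\end{proof}

The next lemma is where we need Theorem~\ref{schur} in full. Its case $\lambda=1$ concerns the \emph{picky} elements discussed in \cite{Moreto}.

\begin{lemma}\label{few}
Suppose that some element of $J$ lies in exactly $\lambda$ Hall $\pi$-subgroups of $L$. Then $|\ce{\tilde U}{\tilde J}|\le\lambda\abs{\ce{U}{J}}$.
\end{lemma}

\begin{proof}
Write $W=\ce{U}{J}$, and let $X$ be the union of its $L$-conjugates. Define $\tilde W$ and $\tilde X$ likewise. The set $X$ is the union of the orbits of $\pi'$-length, so it corresponds to $\tilde X$ under Lemma~\ref{inherit}. In particular, we may assume that $W\ne0$.

Lift the given element to $y\in H_i$. If $u\in X\cap\ce{U}{y}$, then the image of $y$ lies in a Hall $\pi$-subgroup of $L_u$, which is also one of $L$. Hence $\abs{X\cap\ce{U}{y}}\le\lambda\abs W$, and it is enough to prove that $|\tilde W|\le\abs{X\cap\ce{U}{y}}$.

Call \emph{defect} of a vector of $Y$ the number of its coordinates whose type is not in $X$. By Lemma~\ref{inherit}, corresponding vectors have the same defect. Suppose that the $\pi$-element $\tilde y$ fixes a vector of $\tilde Y$ and a point $j$ of its support. Then $\tilde y$ lies in a Hall $\pi$-subgroup of the stabilizer of this support and of $j$. Therefore:
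\begin{equation}\label{contains}
\text{$\ce{\tilde U_j}{\tilde y}$ contains at least $|\tilde W|-1$ non-zero vectors of type in $\tilde X$.}
\end{equation}

Since $W\ne0$, there is an $H$-invariant vector $x$ with support $\Delta$, and it has defect $0$. We now use the algebraic isomorphism between $\ce{M}{y}$ and $\ce{\tilde M}{\tilde y}$.

Suppose first that $\ce{U}{y}\not\subseteq X$. Replacing $x_i$ by an element of $\ce{U}{y}\setminus X$, we get $x'\in\ce{M}{y}$ of defect $1$. There are exactly $\abs{X\cap\ce{U}{y}}-1$ vectors $u\in\ce{M}{y}$ of weight one such that $x'+u$ lies in $Y$ and has defect $0$. The same count holds for a corresponding vector in $\ce{\tilde M}{\tilde y}$. This vector has a unique coordinate $j$ of type outside $\tilde X$, so $\tilde y$ fixes $j$. By \eqref{contains}, the count is at least $|\tilde W|-1$.

Suppose now that $\ce{U}{y}\subseteq X$. Transfer the triple $(x,x_i,x-x_i)$ to $\ce{\tilde M}{\tilde y}$. Comparing weights, we obtain a vector $\tilde x\in\tilde Y$ together with one of its coordinates $\tilde x_j$. Both are fixed by $\tilde y$, and $\tilde x_j$ corresponds to $x_i$. Count the vectors $u\in\ce{M}{y}$ of weight one for which $x_i-u$ has weight at most one, and do the same for $\tilde x_j$. This gives $\abs{\ce{U}{y}}=|\ce{\tilde U_j}{\tilde y}|$, and we conclude again by \eqref{contains}.
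\end{proof}

\section{Primitive solvable linear groups}

In this section we show that one of Proposition~\ref{rigid} and Lemma~\ref{few} applies under the hypotheses of our theorems. We need two results from the literature.

\begin{theorem}[P\'alfy, Wolf; see {\cite[Theorem~3.5]{MW}}]\label{order}
Let $W\ne0$ be a finite, faithful and completely reducible module for a solvable group $S$. Then $\abs S\le24^{-1/3}\abs W^{9/4}$. If $\abs S\abs W$ is odd, then $\abs S\le24^{-1/3}\abs W^{3/2}$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.1]{GM}}]\label{average}
Let $W$ be a finite-dimensional module for a group $J$, and let $J_0\lhd J$ have no trivial composition factor on $W$. Then the average of $\dim\ce{W}{y}$ over any coset of $J_0$ is at most $(\dim W)/p$, where $p$ is the smallest prime divisor of $\abs J$.
\end{theorem}

Let $K\le\GL(U)$ be solvable, irreducible and primitive. We recall its structure (compare \cite[Section~1]{MW}). Let $Z$ be a maximal abelian normal subgroup, let $A=\ce{K}{Z}$, and let $F$ be the Fitting subgroup of $A$. By primitivity, $Z$ is cyclic and spans a field $\F$ of order $q^a$. The group $K/A$ is cyclic, of order at most $a$.

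By the maximality of $Z$, the group $F/Z$ is abelian, and the commutator pairing is non-degenerate on each of its $K$-invariant subgroups. Thus $F/Z$ is a direct sum of irreducible $K$-modules of even dimension, and $A/F$ acts faithfully on it. Write $\abs{F:Z}=e^2$. Every prime divisor of $e$ divides $\abs\F-1$, and $\dim_\F U\ge e$. If $e>1$, Theorem~\ref{order}, applied to each Sylow subgroup of $F/Z$, gives
\begin{equation}\label{size}
\abs{A:Z}\le e^{13/2}/2,\qquad\text{and}\qquad\abs{A:Z}\le24^{-1/3}e^5\ \text{ if $\abs K$ is odd}.
\end{equation}

\begin{lemma}\label{fixed}
If $1\ne g\in K$, then $\abs{\ce{U}{g}}\le\abs U^{3/4}$. If $\abs K$ is odd, then $\abs{\ce{U}{g}}\le\abs U^{2/3}$.
\end{lemma}

\begin{proof}
Non-identity elements of $Z$ have no non-zero fixed vectors. If $g\in F\setminus Z$, then $g$ is conjugate to $g\zeta$ for some $1\ne\zeta\in Z$. Comparing eigenspaces, we get $\dim\ce{U}{g}\le(\dim U)/o(\zeta)$. If $g\notin F$, there is $x\in F$ with $1\ne[g,x]\in F$. Then $\ce{U}{g}\cap\ce{U}{g^x}\le\ce{U}{[g,x]}$, so the codimension of $\ce{U}{g}$ is at least half that of $\ce{U}{[g,x]}$.
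\end{proof}

\begin{proposition}\label{primitive}
Let $K$ be as above and let $q\notin\pi$. Assume one of the following:
\begin{itemize}
\item[a)] $q\abs K$ is odd;
\item[b)] $q>10^5$;
\item[c)] every prime in $\pi$ is at least $59$.
\end{itemize}
If $K$ is not rigid, $L\le K$ and $J$ is a Hall $\pi$-subgroup of $L$, then some $y\in J$ lies in fewer than $q$ Hall $\pi$-subgroups of $L$.
\end{proposition}

\begin{proof}
Let $J_0=J\cap A$, and let $y$ range over a coset of $J_0$ which generates $J/J_0$. Write $\lambda(y)$ for the number of Hall $\pi$-subgroups of $L$ containing $y$. Take a chief series of $K$ through $Z$, $F$ and $A$, and intersect it with $L$. For a $J$-module $W$ of $\pi'$-order, the index $\abs{\ce{W}{y}:\ce{W}{J}}$ is multiplicative on composition factors, and it equals $\abs{\ce{[W,J_0]}{y}}$. So Lemma~\ref{hall} gives
\begin{equation}\label{lambda}
\lambda(y)\le\prod_W\abs{\ce{[W,J_0]}{y}},
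\end{equation}
where $W$ runs over the $\pi'$-chief factors of $K$ between $Z$ and $A$. The other factors are centralized by $J_0$ and contribute nothing. We may assume that $e>1$ and $J\ne1$, since otherwise $\lambda(y)=1$. By Theorem~\ref{average}, we can choose $y$ with
\begin{equation}\label{root}
\lambda(y)\le\abs{A:Z}^{1/p},
\end{equation}
where $p$ is the smallest prime divisor of $\abs J$.

We have $\abs K\le a\abs\F\abs{A:Z}$ and $\abs U\ge\abs\F^e$. By \eqref{size} and Lemma~\ref{fixed}, the fact that $K$ is not rigid implies
\begin{equation}\label{small}
\abs\F^{e/4-3}<37.5\,a^3e^{39/2}.
\end{equation}

In case b) we have $a^3\le q^{a-1}$, and \eqref{small} forces $e\le37$. Then $\abs{A:Z}<10^{10}$, so \eqref{root} gives $\lambda(y)<10^5<q$.

In case c) we use $\abs\F\ge3$ and $a^3\le\abs\F^2$. Then \eqref{small} gives $3^{e/4-5}<37.5\,e^{39/2}$, whence $e<500$. So $\abs{A:Z}<2^{58}$, and \eqref{root} gives $\lambda(y)<2$.

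In case a) we have $\abs\F\ge7$ and $a^3\le\abs\F$. The bounds for odd order replace \eqref{small} with
$$\abs\F^{e/3-3}<12.5\,a^3e^{15}.$$
Treating $a=1$ and $a>1$ separately, we deduce that $e<125$. We claim that $J$ centralizes all but at most two of the factors $W$ in \eqref{lambda}, and that on each of these an element of $J$ acts either trivially or without non-zero fixed points.

Let $E$ be an irreducible summand of $F/Z$, of order $r^{2m}$ with $r$ prime, and let $S$ be the group induced by $K$ on $E$. As $r^m<125$, either $m\in\{1,2,4\}$ or $r^m=27$. The absolutely irreducible constituents of $E$ have odd degree dividing $2m$. So, if $m\in\{1,2,4\}$, then $S$ is a subgroup of $\F_{r^{2m}}^\times$. In particular $r^m\ne3$, because $\F_9^\times$ is a $2$-group. Thus $r^m\ge5$, there are at most two summands, and there is only one if $r^m=27$.

If $S\le\F_{r^{2m}}^\times$ for every summand, then $A/F$ is central in $K/F$ and the claim follows. Otherwise $\abs{F/Z}=3^6$ and $S\le\GL(3,9)$, so $\abs S$ divides $3^6\cdot5\cdot7\cdot13$. Since $\operatorname{O}_3(S)=1$, the Fitting subgroup $C$ of $S$ is cyclic of order dividing $5\cdot7\cdot13$. It acts semiregularly on the non-zero elements of $F/Z$, and $S/C$ is a $3$-group. Also $A/F$ is a normal subgroup of $S$. If $3\notin\pi$, then $J$ maps into $C$ and centralizes every factor except possibly $F/Z$. If $3\in\pi$, the factors in \eqref{lambda} have distinct orders among $5$, $7$ and $13$, and one of order $5$ is central. The claim is proved.

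If $[W,J_0]\ne0$, the elements of our coset which centralize $W$ form at most one coset of $\ce{J_0}{W}$, so they make up at most a third of it. Hence some $y$ in the coset acts non-trivially on each of the at most two such factors. By the claim and by \eqref{lambda}, we have $\lambda(y)=1$.
\end{proof}

\section{Proof of the main theorems}

One further result is needed, to deal with transitive blocks.

\begin{theorem}[Huppert; see {\cite[Theorem~6.8]{MW}}]\label{huppert}
Let $K\le\GL(U)$ be solvable and transitive on $U\setminus\{0\}$. Then either $K\le\Gamma\mathrm L(1,\abs U)$, or $\abs U\in\{3^2,5^2,7^2,11^2,23^2,3^4\}$.
\end{theorem}

The following statement contains Theorems~\ref{A} and~\ref{B}, and hence also the two corollaries.

\begin{theorem}
Let $G$ and $\tilde G$ be solvable groups with the same character table, with Hall $\pi$-subgroups $H$ and $\tilde H$, and let $q$ be a prime. Suppose that $\abs G$ is odd, or that $q>10^5$, or that every prime in $\pi$ is at least $59$. Then $\abs{\no{G}{H}}_q=|\no{\tilde G}{\tilde H}|_q$.
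\end{theorem}

\begin{proof}
If $q\in\pi$, both numbers equal $\abs G_q$, so let $q\notin\pi$. By Lemma~\ref{hall}, it is enough to compare the fixed points of $H$ and $\tilde H$ on corresponding $q$-chief factors. Passing to quotients, we may work with a minimal normal $q$-subgroup $V$. Let $M=\irr(V)$. Since the action of $H$ is coprime, $\abs{\ce{V}{H}}=\abs{\ce{M}{H}}$. By symmetry, we only need to derive a contradiction from
\begin{equation}\label{less}
\dim\ce{M}{H}<\dim\ce{\tilde M}{\tilde H}.
\end{equation}

Choose a system of imprimitivity of $M$ with the smallest possible blocks, so that $K$ is irreducible and primitive on $U$. Transfer it to $\tilde M$ by Lemma~\ref{hamming}, and keep the notation of Section~\ref{imprimitive}. By Lemma~\ref{semilinear}, with the roles of the two groups exchanged, $\tilde K$ is not contained in $\Gamma\mathrm L(1,N)$.

Suppose that $\tilde K$ is transitive on $\tilde U\setminus\{0\}$. Then $N$ is one of the six numbers in Theorem~\ref{huppert}. So $q\le23$, and $\abs G$ is even because it is divisible by $N-1$. Hence every prime in $\pi$ is at least $59$, and $\GL(U)$ is a $\pi'$-group. Each $H$-orbit on $\Omega$ then contributes $\dim U$ to \eqref{mackey} and accounts for exactly $N-1$ orbits of $H$ on $D$. The same holds in $\tilde G$. But the number of $H$-orbits on $D$ is the inner product of ${1_H}^G$ with the permutation character on $D$. By Lemma~\ref{hall} and Theorem~\ref{schur}, this number is the same for the two groups, contradicting \eqref{less}.

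So neither $\tilde K$ nor $K$ is transitive. By \eqref{mackey}, \eqref{less} and Lemma~\ref{orbits}, there are matched orbits $\Delta$ and $\tilde\Delta$ for which
$$|\ce{\tilde U}{\tilde J}|\ge q\abs{\ce{U}{J}}.$$
If $K$ is rigid, so is $L$. By Lemma~\ref{inherit} and Proposition~\ref{rigid}, the linear groups $L$ and $\tilde L$ are then equivalent. Their Hall $\pi$-subgroups have fixed spaces of the same order, a contradiction. If $K$ is not rigid, Proposition~\ref{primitive} provides an element of $J$ lying in fewer than $q$ Hall $\pi$-subgroups of $L$. Lemma~\ref{few} now gives $|\ce{\tilde U}{\tilde J}|<q\abs{\ce{U}{J}}$, which is the final contradiction.
\end{proof}

\end{document}
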